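\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GUE}{\mathrm{GUE}}

\title{Second Order Asymptotics for the Average Density of States\\ of Hermitian Wigner Matrices}
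\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the $1/N$ correction to the average density of states of $N\times N$ Hermitian Wigner matrices, uniformly in the bulk and at the edges. The correction oscillates on the scale of the eigenvalue spacing, with an amplitude and a phase that depend on the fourth cumulant of the entries. No regularity of the entries is needed on intervals of polynomially small length, or of length $e^{-N^c}$ if the entries are sub-Gaussian. If the off-diagonal entries have a bounded density, the result holds on arbitrarily small intervals.
\end{abstract}

\section{Introduction}

The semicircle law describes the eigenvalues of a Wigner matrix on intervals that contain many of them. On shorter intervals the number of eigenvalues fluctuates, but its expectation may still follow the semicircle law. In this paper we determine by how much it deviates from that law. We consider the following ensembles.

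\begin{definition}\label{def}
A \emph{Hermitian Wigner matrix} is an $N\times N$ matrix $H=H^*$ with $h_{jk}=N^{-1/2}(x_{jk}+iy_{jk})$ for $j<k$ and $h_{jj}=N^{-1/2}x_{jj}$. The real variables $x_{jk},y_{jk},x_{jj}$ are independent and centered, and have finite moments of all orders. The $x_{jk},y_{jk}$ have a common law of variance $1/2$, and the $x_{jj}$ have a common law of variance $1$. We put $\kappa=\E|x_{12}+iy_{12}|^4-2$.
\end{definition}

Let $\cN[I]$ be the number of eigenvalues in $I$, and let $m_N(z)=N^{-1}\tr(H-z)^{-1}$. We study
\[
\mu_N(I)=\frac{\E\,\cN[I]}{N},\qquad \rho_{N,\eta}(E)=\frac{\E\,\cN[E-\eta/2;E+\eta/2]}{N\eta}.
\]
The semicircle density is $\rho_{sc}(E)=(2\pi)^{-1}\sqrt{(4-E^2)_+}$, and its Stieltjes transform is $m_{sc}$.

Maltsev and Schlein \cite{MS} proved that $\rho_{N,\eta}(E)\to\rho_{sc}(E)$ in the bulk, however fast $\eta$ tends to zero. They also proved that the upper and lower limits of $\E\im m_N(E+i\eta)$ as $\eta\to0$ converge to $\pi\rho_{sc}(E)$. They assumed sub-Gaussian tails, and that $x_{12}$ has a density $h$ with $\int|h'/h|^6h<\infty$ and $\int|h''/h|^2h<\infty$. Their theorem gives no rate. Its place among the various forms of universality is discussed in \cite{TV}.

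Later work has dealt with neighboring questions. Fixed energy universality \cite{BEYY,LSY} gives the limit on scales $\eta\sim1/N$ without regularity. For real symmetric matrices with sub-Gaussian entries, \cite{CJMS} gives an upper bound of the right order on the probability of an eigenvalue near $0$, down to exponentially small scales. The distribution function of $\mu_N$ converges at rate $1/N$ \cite{GT2}, and the law of the largest eigenvalue converges at rate $N^{-1/3+\eps}$ \cite{SX}. The $1/N$ correction to $\mu_N$, tested against fixed smooth functions, is computed in \cite{KKP,EM}.

Much more is known for the Gaussian Unitary Ensemble (GUE). Let $\mathrm{He}_n$ be the monic Hermite polynomials for the weight $e^{-x^2/2}$, and let
\[
\psi_n(E)=(N/2\pi)^{1/4}(n!)^{-1/2}\,\mathrm{He}_n(\sqrt NE)\,e^{-NE^2/4},\qquad \psi_n=0\ \text{ for }n<0.
\]
For the GUE, $\mu_N$ has the density $p_N^{\GUE}=N^{-1}\sum_{n<N}\psi_n^2$. In the bulk, with $E=2\cos\theta$ and $0<\theta<\pi$,
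\begin{equation}\label{eq:GUE}
p_N^{\GUE}(E)=\rho_{sc}(E)-\frac{\cos\big(N(2\theta-\sin2\theta)\big)}{4\pi N\sin^2\theta}+O(N^{-2});
\end{equation}
see \cite{KB,GFF}. The work closest to ours is that of Edelman, Guionnet and P\'ech\'e \cite{EGP}, who studied $1/N$ corrections for matrices with a Gaussian component of fixed size. The bulk expansion stated in their Theorem 3.3 has no oscillating term. By \eqref{eq:GUE}, it can therefore describe the density only after averaging.

To state our result, define coefficients $c_{jl}=c_{jl}(\kappa)$ by the entire function
\begin{equation}\label{eq:a}
a(v,u)=\frac{\exp\big(\frac\kappa2u^2(u^2-v^2)\big)-1}{u-v}=\sum_{j,l\ge0}c_{jl}\,v^ju^l,
\end{equation}
and put
\[
p_N=p_N^{\GUE}+\frac1N\sum_{j,l\ge0}c_{jl}\,\psi_{N-1-j}\,\psi_{N+l},\qquad e_N(E)=\frac{N^{-3/2}}{|4-E^2|+N^{-1/2}}.
\]

\begin{theorem}\label{thm:main}
Let $H$ be as in Definition \ref{def}, and let $\eps,D>0$. For all large $N$ and all intervals $I\subset[-3,3]$,
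\begin{equation}\label{eq:main}
\Big|\frac{\E\,\cN[I]}{N}-\int_Ip_N(E)\,dE\Big|\le CN^{\eps}\int_Ie_N(E)\,dE+r_N,
\end{equation}
where one can take
\begin{itemize}
\item[(i)] $r_N=N^{-D}$, without further assumptions;
\item[(ii)] $r_N=e^{-N^c}$, if $\E\,e^{\nu x_{12}^2}+\E\,e^{\nu x_{11}^2}<\infty$ for some $\nu>0$;
\item[(iii)] $r_N=0$, if $x_{12}$ has a bounded density.
\end{itemize}
The constants $C,c>0$ and the threshold for $N$ depend only on $\eps$, $D$ and the laws of the entries.
\end{theorem}

The restriction to $[-3,3]$ is harmless, since $\mu_N$ gives mass $O(N^{-D})$ to the complement. The next corollary makes the expansion explicit. It is stated for $\eta\le N^{-2}$; longer intervals follow by averaging.

\begin{corollary}\label{cor}
Let $0<\eta\le N^{-2}$. Assume $\eta\ge N^{-D}$ in case (i), and $\eta\ge e^{-N^c/2}$ in case (ii). In case (iii) no lower bound is needed. Then, for $|E|\le5/2$,
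\begin{equation}\label{eq:unif}
|\rho_{N,\eta}(E)-\rho_{sc}(E)|\le\frac{C}{N(|4-E^2|+N^{-2/3})}.
\end{equation}
Uniformly for $E=2\cos\theta$ in compact subsets of $(-2,2)$,
\begin{equation}\label{eq:bulk}
\begin{split}
\rho_{N,\eta}(E)=\rho_{sc}(E)+\frac{\kappa\cos4\theta}{2\pi N\sin\theta}
&-\frac{e^{-\kappa\sin^22\theta}}{4\pi N\sin^2\theta}\cos\Big(N(2\theta-\sin2\theta)+\frac\kappa2\sin4\theta\Big)\\
&+O(N^{-3/2+\eps}).
\end{split}
\end{equation}
Uniformly for bounded $y$,
\begin{equation}\label{eq:edge}
N^{1/3}\rho_{N,\eta}(2+yN^{-2/3})=\Ai'(y)^2-y\Ai(y)^2+\kappa N^{-1/3}\Ai(y)^2+O(N^{-2/3+\eps}).
\end{equation}
In case (iii), these statements remain true with $\rho_{N,\eta}(E)$ replaced by the upper or lower limit of $\pi^{-1}\E\im m_N(E+i\eta)$ as $\eta\to0$. In this case we also have $\|\mu_N-p_N^{\GUE}dE\|_{TV}\le C/N$.
\end{corollary}

The hypotheses of \cite{MS} imply (iii). Their theorem thus holds under weaker assumptions, up to and including the edges, and with the exact rate of convergence. The exponent $3/2$ in $e_N$ cannot be improved in general, because $p_N$ is even while $\int E^3d\mu_N=N^{-3/2}\E x_{11}^3$. Some remainder $r_N$ is necessary for discrete entries, since $\mu_N$ then has atoms. We do not reach $r_N=e^{-cN}$ in (ii), and we do not treat real symmetric matrices.

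We first derive the corollary. It relies on classical facts about Hermite functions \cite{Sz,AW}. We have $|\psi_n|\le N^{1/4}$ and
\begin{equation}\label{eq:ladder}
\psi_n'=\tfrac{\sqrt N}{2}\big(\sqrt n\,\psi_{n-1}-\sqrt{n+1}\,\psi_{n+1}\big),\qquad (p_N^{\GUE})'=-\psi_N\psi_{N-1}.
\end{equation}
For $|j|\le1+\log N$,
\begin{align}
|\psi_{N+j}(E)|&\le C(|4-E^2|+N^{-2/3})^{-1/4}e^{-cN^{2/3}(|E|-2)_+},\label{eq:H1}\\
\psi_{N+j}(2\cos\theta)&=(\pi\sin\theta)^{-1/2}\cos\big(\alpha+(j+\tfrac12)\theta\big)+O((1+j^2)/N),\label{eq:H2}\\
\psi_{N+j}(2+yN^{-2/3})&=N^{1/6}\Ai(y)+O((1+|j|)N^{-1/6}).\label{eq:H3}
\end{align}
Here $\alpha=N(\theta-\sin\theta\cos\theta)-\pi/4$; \eqref{eq:H2} holds in the bulk, and \eqref{eq:H3} for bounded $y$. Since $a$ is entire, $\sum_{j+l>\log N}|c_{jl}|C^{j+l}=O(N^{-D})$ for all $C$ and $D$. We may therefore always restrict the sum in $p_N$ to $j+l\le\log N$.

\begin{proof}[Proof of Corollary \ref{cor}]
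By \eqref{eq:ladder} and \eqref{eq:H1}, $|p_N'|\le CN^{1/3}$. Theorem \ref{thm:main}, with $D+3$ in place of $D$, gives $\rho_{N,\eta}=p_N+O(N^\eps e_N)$.

The bound \eqref{eq:unif} for $p_N^{\GUE}$ is proved in \cite{GT1} for $|E|\le2-CN^{-2/3}$. For the other $E$ it follows by integrating \eqref{eq:ladder} from infinity and using \eqref{eq:H1}. The difference $p_N-p_N^{\GUE}$ obeys the same bound by \eqref{eq:H1}.

In the bulk, \eqref{eq:H2} gives
\[
N(p_N-p_N^{\GUE})=\frac{1}{2\pi\sin\theta}\re\Big[e^{i\theta}a(e^{i\theta},e^{i\theta})+e^{2i\alpha}a(e^{-i\theta},e^{i\theta})\Big]+O(N^{-1}).
\]
We have $a(u,u)=\kappa u^3$ and $a(e^{-i\theta},e^{i\theta})=(e^{\kappa(e^{4i\theta}-1)/2}-1)/(2i\sin\theta)$. Adding \eqref{eq:GUE} yields \eqref{eq:bulk}.

At the edge, \eqref{eq:edge} holds for $p_N^{\GUE}$ with $\kappa=0$ \cite{GFF}. The general case follows from \eqref{eq:H3} and $a(1,1)=\kappa$.

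Finally, $\pi^{-1}\E\im m_N(E+i\eta)$ is an average of $\rho_{N,\eta'}(E)$ over $\eta'$, and it concentrates at $\eta'=0$ as $\eta\to0$. The total variation bound follows from \eqref{eq:main} and $\|\psi_n\psi_m\|_1\le1$.
\end{proof}

Theorem \ref{thm:main} follows from three propositions. The first treats matrices with a small Gaussian component. Let $V$ denote an independent GUE matrix.

\begin{proposition}\label{prop:A}
For every $\eps>0$ there is $\delta\in(0,1/10)$ with the following property. Let $H=\sqrt{1-t}\,\wt H+\sqrt t\,V$, where $\wt H$ is a Wigner matrix and $N^{-\delta}\le t\le1/2$. Then the density $\rho$ of $\mu_N$ satisfies
\[
|\rho(E)-p_N(E)|\le\frac{CN^{-3/2+\eps}}{(4-E^2)_++N^{-1/2}},\qquad|E|\le4.
\]
Here $p_N$ is formed with the cumulant $\kappa$ of $H$, and $C$ depends only on $\eps$ and on bounds for the moments of the entries of $\wt H$.
\end{proposition}

Removing such a component directly would cost far more than $1/N$. We use Richardson extrapolation in its size instead. Write $\wh\mu(\xi)=\int e^{i\xi E}d\mu(E)$.

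\begin{proposition}\label{prop:B}
There are Wigner matrices $H_\tau=\sqrt{1-\tau}\,\wt H_\tau+\sqrt\tau\,V$, $0\le\tau\le1/4$, with the following properties. The matrix $H_0$ has the law of $H$, the entries of $\sqrt N\wt H_\tau$ have uniformly bounded moments, and the cumulant $\kappa_\tau$ of $H_\tau$ is smooth in $\tau$. For $\delta\in(0,1)$, $D>0$, $t=N^{-\delta}$ and every large enough fixed $k$,
\[
\wh\mu_N(\xi)=\sum_{j=1}^k(-1)^{j+1}\binom kj\wh\mu_{N,jt}(\xi)+O(N^{-D}),\qquad|\xi|\le2N^{1+\delta/12},
\]
where $\mu_{N,\tau}$ is the measure associated with $H_\tau$.
\end{proposition}

The third proposition says that $\mu_N$ has no structure below the scale $1/N$. Fix an even Schwartz function $\phi$ such that $\wh\phi=1$ on $[-1,1]$ and $\wh\phi=0$ outside $[-2,2]$. Put $\phi_L(x)=L\phi(Lx)$.

\begin{proposition}\label{prop:C}
Let $0<\eps\le1/100$, $L=N^{1+\eps}$ and $\wt\rho=\mu_N*\phi_L$. For every $D$, all large $N$ and all intervals $I\subset[-3,3]$,
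\[
\Big|\mu_N(I)-\int_I\wt\rho\,\Big|\le N^{-D}|I|+r_N,
\]
with $r_N$ as in Theorem \ref{thm:main}.
\end{proposition}

We collect the standard tools used below. An event holds \emph{with overwhelming probability} if its complement has probability $O(N^{-D})$ for all $D$. We write $X\prec Y$ if, for each $\eps>0$, $|X|\le N^\eps Y$ with overwhelming probability. Let $G(z)=(H-z)^{-1}$ with $z=E+i\eta$. The local semicircle law \cite{EYY,BEKYY} states that $\|H\|\le2+O_\prec(N^{-2/3})$ and
\begin{equation}\label{eq:lsc}
v^*(G-m_{sc})w\prec\sqrt{\frac{\im m_{sc}}{N\eta}}+\frac1{N\eta},\qquad m_N-m_{sc}\prec\frac1{N\eta}.
\end{equation}
This holds for deterministic unit vectors $v,w$, simultaneously for $|E|\le10$ and $N^{-1+\eps}\le\eta\le10$, with constants depending only on moment bounds. It implies (see \cite[Section 10]{BK})
\begin{equation}\label{eq:Gij}
\max_{i,j}|G_{ij}|\prec1+(N\eta)^{-1}\qquad\text{for all }\eta>0.
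\end{equation}
We also use the cumulant expansion \cite{KKP}. If $x$ has cumulants $\mathfrak c_n$, then
\[
\E\,xf(x)=\sum_{n=0}^{n_0}\frac{\mathfrak c_{n+1}}{n!}\E f^{(n)}(x)+O\Big(\E\,(1+|x|)^{n_0+2}\sup_{|y|\le|x|}|f^{(n_0+1)}(y)|\Big).
\]
Finally, suppose that the diagonal entries of a matrix contain independent Gaussian components of variance $\sigma^2$. Averaging $G_{jj}$ over the $j$-th component shows that the averaged spectral measure has density at most $1/\sigma$, even conditionally on all other variables. We call this \emph{Wegner's bound}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\delta$ from Proposition \ref{prop:A}, and let $t=N^{-\delta}$ and $L=N^{1+\delta/12}$. By Proposition \ref{prop:C} it suffices to show that $\wt\rho=p_N+O(N^\eps e_N)$ on $[-3,3]$. For $|E|\ge2+N^{-1/2}$ both functions are $O(N^{-D})$, by the bound on $\|H\|$ and by \eqref{eq:ladder}, \eqref{eq:H1}. So let $|E|\le2+N^{-1/2}$.

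Put $\alpha_j=(-1)^{j+1}\binom kj$ with $k$ large, and let $p_{N,\tau}$ be $p_N$ formed with $\kappa_\tau$. By Fourier inversion and Proposition \ref{prop:B},
\[
\wt\rho=\sum_j\alpha_j\,\mu_{N,jt}*\phi_L+O(N^{-10}).
\]
The error in Proposition \ref{prop:A} changes by a bounded factor over distances $N^{-1/2}$, and $\phi$ decays rapidly. Hence $\mu_{N,jt}*\phi_L(E)=p_{N,jt}*\phi_L(E)+O(N^\eps e_N(E))$.

By \eqref{eq:ladder}, $\|p_{N,\tau}^{(n)}\|_\infty\le C_nN^{n+1}$. All moments of $\phi$ of positive order vanish, so Taylor's formula gives $p_{N,\tau}*\phi_L=p_{N,\tau}+O(N^{-10})$. Finally $|\partial_\tau^kp_{N,\tau}|\le C_k$, and therefore $\sum_j\alpha_jp_{N,jt}=p_N+O(t^k)$. We choose $k\ge10/\delta$.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}

Let $\nu_s$ be the semicircle law of variance $s\in[0,1]$, supported on $S_s=[-2\sqrt s,2\sqrt s]$. Put $g_s(z)=\int\log(z-x)\,d\nu_s(x)$, $u=g_s'(z)$ and $v=g_s'(w)$. Then
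\begin{equation}\label{eq:ug}
z=\frac1u+su,\quad g_s=-\log u+\frac{su^2}2,\quad\partial_zu=-\frac{u^2}{1-su^2},\quad\partial_su=-u\,\partial_zu,\quad\partial_sg_s=-\frac{u^2}2.
\end{equation}
We need a multiplicative form of the central limit theorem for linear statistics. It is proved at the end of the section. Let $\cD_d=\{z:\dist(z,[-2,2])\ge d\}$.

\begin{lemma}\label{lm:clt}
Let $H$ be a Wigner matrix, $Y(z)=\tr\log(z-H)-Ng_1(z)$ and $0<\eps<1/100$. There is $\delta_1\in(0,\eps]$, depending only on $\eps$, such that the following holds with $d=N^{-\delta_1}$. There is an event $\Omega$ with $\P(\Omega^c)\le N^{-20}$, on which $\|H\|\le2+d/4$ and $|\re Y|\le2\eps\log N$ throughout $\cD_d$. Moreover, for $w,z\in\cD_{4d}$, with $u,v$ taken at $s=1$,
\begin{equation}\label{eq:clt}
\E\big[e^{Y(w)-Y(z)}\,\big|\,\Omega\big]=\frac{(1-uv)\,e^{\kappa u^2(u^2-v^2)/2}}{\sqrt{(1-u^2)(1-v^2)}}+O(N^{-1/2+7\eps}|w-z|).
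\end{equation}
\end{lemma}

We take $\delta=\delta_1/6$ and prove the proposition with $C\eps$ in place of $\eps$. Throughout, $s=1-t$ and
\[
f(z)=\frac{(z-E)^2}{2t}+g_s(z).
\]

\medskip\noindent\emph{Step 1: contours.} In this step $N^{-\delta}\le t\le1$. Define $\theta\in[0,\pi]$ by letting $2\cos\theta$ be the point of $[-2,2]$ closest to $E$. Let $\gamma$ be the ellipse $|u|=1$, that is,
\[
z=(1+s)\cos\varphi+it\sin\varphi.
\]
Its foci are $\pm2\sqrt s$, so its distance from $S_s$ is $(1-\sqrt s)^2\ge t^2/4$. Let $z_0=\beta+iy_0$ be the point with $\varphi=\theta$, and let $\Gamma$ be the upward vertical line $w=\beta+iy$.

On $\gamma$, \eqref{eq:ug} gives $\re f=\frac{1+s}t(\cos\varphi-E/2)^2+\text{const}$. On $\Gamma$, $\re f$ is a function of $y^2$. Its derivative in $y^2$ vanishes at $y_0^2$, by \eqref{eq:ug}. Its second derivative is $-\frac12\int((\beta-x)^2+y^2)^{-2}d\nu_s\le-c(1+y^2)^{-2}$. Hence
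\begin{equation}\label{eq:phase}
\re\big(f(w)-f(z)\big)\le-c\,\frac{(y^2-y_0^2)^2}{1+y^2}-(\cos\varphi-\cos\theta)^2.
\end{equation}
Since $y_0=t\sin\theta$, it follows that
\begin{equation}\label{eq:abs}
\oint_\gamma\int_\Gamma\big|e^{N(f(w)-f(z))}\big|\,|dw||dz|\le\frac{C}{tN(\sin^2\theta+N^{-1/2})}.
\end{equation}

If $\dist(\beta,S_s)\ge t^2/8$, put $\Gamma'=\Gamma$. Otherwise $y_0\ge t^2/8$, and we obtain $\Gamma'$ by removing from $\Gamma$ the segment $|y|<c_0t^5$, where $c_0$ is a small constant. On this segment the right side of \eqref{eq:phase} is at most $-ct^8$, with $c$ independent of $c_0$. In both cases $\dist(\Gamma',S_s)\ge c_0t^5$. Also $|v|\le C$ on $\Gamma'$, because $|v|\le\min(s^{-1/2},\dist(w,S_s)^{-1})$.

\medskip\noindent\emph{Step 2: comparison with the GUE.} For a fixed Hermitian matrix $A$, the averaged spectral density of $A+\sqrt tV$ is \cite{BH,J}
\begin{equation}\label{eq:BH}
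\frac1{t(2\pi i)^2}\oint dz\int dw\;e^{N[(w-E)^2-(z-E)^2]/2t}\,\frac{\det(w-A)}{\det(z-A)}\,\frac1{w-z}.
\end{equation}
Here the $z$-contour encloses the spectrum of $A$, and $w$ runs upward along a vertical line to its right.

We apply this to $A=\sqrt s\,\wt H$, conditioned on the event of Lemma \ref{lm:clt}. We also apply it with $\wt H$ replaced by a GUE matrix, conditioned in the same way. By Wegner's bound, conditioning changes the densities by $O(N^{-18})$. Let $R(w,z)$ and $R'(w,z)$ be the two conditional expectations of the ratio of determinants. Both equal $1$ at $w=z$. Thus $(R-R')/(w-z)$ is entire in $w$, and we can write $\rho-p_N^{\GUE}$ as an integral over $\gamma\times\Gamma$.

Consider first the removed segment. There $|w-z|\ge ct^2$. Moreover $|\det(w-A)|$ is at most its value at an endpoint of the segment, where Lemma \ref{lm:clt} applies. The Gaussian factor exceeds its endpoint value by at most $e^{Nc_0^2t^9}$. For small $c_0$, this segment therefore contributes $O(e^{-N^{1/2}})$.

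On $\Gamma'$ we use \eqref{eq:clt} at the points $w/\sqrt s$ and $z/\sqrt s$. This replaces $u,v$ by $\sqrt su,\sqrt sv$, and the cumulant of $H$ is $s^2$ times that of $\wt H$. Since $w-z=(u-v)(1-suv)/(uv)$, we obtain
\[
\frac{R-R'}{w-z}=e^{N(g_s(w)-g_s(z))}\Big(b_s(w,z)+O(N^{-1/2+7\eps})\Big),\qquad b_s=\frac{uv\sum_{j+l\le\log N}c_{jl}v^ju^l}{\sqrt{(1-su^2)(1-sv^2)}}.
\]
By \eqref{eq:abs}, $\rho(E)-p_N^{\GUE}(E)$ equals, up to an admissible error,
\[
J(s)=\frac1{t(2\pi i)^2}\oint_\gamma\int_{\Gamma'}e^{N(f(w)-f(z))}\,b_s(w,z)\,dw\,dz.
\]

\medskip\noindent\emph{Step 3: $J(s)$ is almost constant.} We now keep $c_{jl}$ fixed and let $s$ decrease to $0$, with $t=1-s$. The kernels $K_\pm=t^{-1/2}e^{\pm N(\cdot-E)^2/2t}$ satisfy $\partial_sK_\pm=\pm K_\pm''/2N$. If $b$ is a function of $u$ alone, multiplied by $(1-su^2)^{-1/2}$, then \eqref{eq:ug} gives $\partial_sb+ub'+u'b/2=0$. Consequently
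\[
\Big(\partial_s\pm\frac1{2N}\partial_z^2\Big)\big(e^{\pm Ng_s}b\big)=\pm\frac1{2N}e^{\pm Ng_s}b''.
\]
Integrating by parts twice in each variable, we find
\[
J'(s)=\frac1{2Nt(2\pi i)^2}\oint_\gamma\int_{\Gamma'}e^{N(f(w)-f(z))}(\partial_w^2-\partial_z^2)b_s\,dw\,dz+O(e^{-N^{1/2}}).
\]
By Cauchy's theorem only the endpoints of $\Gamma'$ matter when the contours move, and the error term accounts for them. The definition of $\Gamma'$ switches between its two cases a bounded number of times, since the condition is polynomial in $\sqrt s$. Each switch changes $J$ by $O(e^{-N^{1/2}})$. On the contours, $|(\partial_w^2-\partial_z^2)b_s|\le Ct^{-C}$. Hence, by \eqref{eq:abs},
\[
|J(s)-J(0)|\le CN^{-2+C\delta}(\sin^2\theta+N^{-1/2})^{-1}.
\]

At $s=0$ we have $u=1/z$ and $v=1/w$. The integrand is then entire in $w$, and we restore the removed segment at a negligible cost. For $n=N-1-j$ and $m=N+l$, the integral representations of the Hermite polynomials give
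\[
\frac1{(2\pi i)^2}\oint\!\!\int e^{N[(w-E)^2-(z-E)^2]/2}\frac{w^n}{z^{m+1}}\,dw\,dz=\frac1N\sqrt{\frac{N^mn!}{N^nm!}}\;\psi_n(E)\psi_m(E).
\]
The square root is $1+O(\log^2N/N)$, and $|\psi_n\psi_m|\le N^{1/2}$. Thus $J(0)=p_N-p_N^{\GUE}+O(N^{-3/2}\log^2N)$. This proves the proposition. \qed

\begin{proof}[Proof of Lemma \ref{lm:clt}]
We use Stein's method and the cumulant expansion, as in \cite{KKP,LS}, but we keep the errors relative to the size of the test function. Put $R(z)=(z-H)^{-1}$. Apply \eqref{eq:lsc} and Cauchy's formula on the curve at distance $d/2$ from $[-2,2]$, using $\|R\|\le4/d$ on the two short arcs where \eqref{eq:lsc} is not available. This gives, in $\cD_d$,
\begin{equation}\label{eq:out}
\mathbf v^*(R-u)\mathbf w\prec N^{-1/2}d^{-2},\qquad Y'=\tr R-Nu\prec d^{-2},
\end{equation}
for deterministic unit vectors $\mathbf v,\mathbf w$. Taking a difference quotient, we also get $N^{-1}\tr R(z)R(w)=uv/(1-uv)+O_\prec(N^{-1}d^{-4})$.

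\emph{An integration by parts formula.} Let $\cD'=\cD_d\cap\{|\im z|\ge N^{-1/2+\eps}\}$. Take finitely many points $z_a\in\cD'$, closed under conjugation, with $v_a=u(z_a)$. Let $\Phi$ be a smooth function of the variables $Y(z_a)$, with Wirtinger derivatives $\partial_a$. Assume that $\Phi$ and its derivatives are $O(N^{60})$. Put
\[
M(z)=-\frac{\kappa u^4}4,\qquad C(z,w)=-\log(1-uv)+\frac\kappa2u^2v^2.
\]
We claim that, for $z\in\cD'$, $\delta_1$ small and some $n_0=n_0(\eps)$,
\begin{equation}\label{eq:stein}
\E\,Y(z)\Phi=M(z)\E\Phi+\sum_aC(z,z_a)\E\,\partial_a\Phi+O\Big(N^{-1/2+\eps}\sum_{|\beta|\le n_0}\E|\partial^\beta\Phi|+N^{-40}\Big).
\end{equation}

To prove this, we expand the right side of $\E(z\tr R-N)\Phi=\sum_{i,j}\E\,h_{ij}R_{ji}\Phi$ in cumulants. With $\partial_{ij}=\partial/\partial h_{ij}$, we have $\partial_{ij}R_{kl}=R_{ki}R_{jl}$ and $\partial_{ij}Y=-R_{ji}$. Since $\|R\|\le N^{1/2-\eps}$ deterministically, the remainder is $O(N^{-50})$ for large $n_0$. The second cumulants give
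\[
N^{-1}\E(\tr R)^2\Phi-N^{-1}\sum_a\E\,\partial_a\Phi\,\tr R(z)R(z_a).
\]

We next show that all other terms but one contribute $O_\prec(N^{-1/2}d^{-C})$ times derivatives of $\Phi$. This follows from power counting for the higher cumulants of the diagonal entries, and for all cumulants of order at least five.

A third order term with $i\ne j$ has a coefficient $O(N^{-3/2})$, which depends only on whether $i<j$. It contains three resolvent entries, of which one or three are off-diagonal. If there are three, \eqref{eq:out} suffices. If there is one, we replace the diagonal entries by their deterministic values, and use $\sum_{j>i}R_{ij}\prec d^{-2}$ and its analogues. These bounds follow from \eqref{eq:out}.

At fourth order, terms with an off-diagonal entry are negligible. The remaining ones come from $\frac\kappa{2N^2}\sum_{i\ne j}\partial_{ij}\partial_{ji}^2(R_{ji}\Phi)$, and they give $\kappa u^4\Phi-\kappa u^2\sum_av_a^2\partial_a\Phi$.

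Inserting $\tr R=Nu+Y'$ and $zu=1+u^2$, we arrive at
\[
\frac{1-u^2}u\,\E\,Y'(z)\Phi=\kappa u^4\E\Phi-\sum_a\Big(\frac{uv_a}{1-uv_a}+\kappa u^2v_a^2\Big)\E\,\partial_a\Phi+\text{error}.
\]
Because $u/(1-u^2)=-u'/u$, this is the $z$-derivative of \eqref{eq:stein}. We integrate vertically, away from the real axis, up to height $N^2$, where $Y\prec N^{-1}$. This costs a factor $d^{-1}\log N$ in the error, and proves \eqref{eq:stein}.

\emph{Tails.} Note that $|M|\le C$ and $|C(z,w)|\le C+C'\delta_1\log N$, with $C'$ an absolute constant. Let $S=\pm\re Y(z)$ with $z\in\cD'$. Let $q$ be smooth, with $0\le q'\le1$ and bounded higher derivatives, such that $q(x)=x$ for $x\le\eps\log N$ and $q\le\eps\log N+1$. For $0\le\lambda\le50/\eps$, put $Z(\lambda)=\E e^{\lambda q(S)}$. Since $q(x)\le x$, \eqref{eq:stein} gives
\[
Z'(\lambda)\le\E\,Se^{\lambda q(S)}\le\big(C+C'\lambda\delta_1\log N\big)Z(\lambda)+CN^{-40}.
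\]
For $\delta_1$ small, it follows that $Z(50/\eps)\le CN$. Hence $\P(S\ge\eps\log N)\le CN^{-49}$.

Take a union bound over a net of mesh $N^{-1/3}$ in $\partial\cD_d\cap\cD'$, and use \eqref{eq:out} and the maximum principle. This shows that the event
\[
\Omega=\Big\{\|H\|\le2+d/4,\ \sup_{\cD_d}|\re Y|\le2\eps\log N\Big\}
\]
has probability at least $1-N^{-20}$.

\emph{The expectation.} Let $w,z\in\cD'$ and $S=Y(w)-Y(z)$. Let $\chi$ be a smooth cutoff that equals $1$ on $[-4\eps\log N,4\eps\log N]$ and vanishes at distance $1$ from this interval. For $0\le\lambda\le1$ put $Z(\lambda)=\E\,\chi(\re S)e^{\lambda S}$. The derivatives of $\chi$ vanish on $\Omega$, so \eqref{eq:stein} gives
\[
Z'=(\mathfrak m+\lambda\mathfrak v)Z+O(N^{-1/2+5\eps}),
\]
where $\mathfrak m=M(w)-M(z)$ and $\mathfrak v=C(w,w)-2C(w,z)+C(z,z)$. For small $\delta_1$ we have $|\mathfrak m|+|\mathfrak v|\le\eps\log N$. Therefore
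\[
\E[e^S|\Omega]=e^{\mathfrak m+\mathfrak v/2}+O(N^{-1/2+6\eps}),
\]
and $e^{\mathfrak m+\mathfrak v/2}$ is the main term in \eqref{eq:clt}. Both sides are analytic and $O(N^{4\eps})$ on $\cD_d^2$. By Cauchy's estimates, the bound extends to all of $\cD_{2d}^2$. The difference vanishes at $w=z$, so another Cauchy estimate gives \eqref{eq:clt}.
\end{proof}

\section{Proof of Proposition \ref{prop:B}}

We regard $F=N^{-1}\tr e^{i\xi H}$ as a function of the $N^2$ real variables $x_{jk},y_{jk},x_{jj}$. Its derivatives of order $n$ are deterministically bounded by $(2|\xi|)^n$. High probability bounds on them can therefore be used inside expectations.

\begin{lemma}\label{lm:der}
Let $1\le\omega\le N^{1/2-\eps}$ and $|\xi|\le\omega N$. Every derivative of $F$ of fixed order $n$ is $O_\prec(\omega(\omega/\sqrt N)^n)$. This remains true, uniformly, if a bounded number of the variables are replaced by arbitrary values of size $O_\prec(1)$.
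\end{lemma}

\begin{proof}
For $n=0$ we have $|F|\le1$. For $n\ge1$, integrate over the boundary of the rectangle $|\re\zeta|\le5$, $|\im\zeta|\le(\omega N)^{-1}$. With overwhelming probability,
\[
\partial^\alpha F=-\frac{\xi}{2\pi N}\oint e^{i\xi\zeta}\,\partial^\alpha\log\det(\zeta-H)\,d\zeta.
\]
On the contour $|e^{i\xi\zeta}|\le e$, and $G_{ij}\prec\omega$ by \eqref{eq:Gij}. The derivative of the logarithm is $N^{-n/2}$ times a bounded sum of products of $n$ resolvent entries. This proves the bound. Since $\omega N^{-1/2}\le N^{-\eps}$, the resolvent identity shows that $G_{ij}\prec\omega$ persists after the replacements.
\end{proof}

We now define $H_\tau$. Let $x'$ be a two-valued variable with mean $0$, variance $1/2$ and third moment $2\E x_{12}^3$. The off-diagonal variables of $\wt H_\tau$ have the law of $x'$ with probability $(1-\tau)^{-3/2}-1$, and the law of $x_{12}$ otherwise. The diagonal law is unchanged. Let $\nu_\tau$ be the resulting law of an off-diagonal variable of $H_\tau$. Its first three moments do not depend on $\tau$.

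If $X=\sqrt{1-\tau}\,x+\sqrt\tau\,g$, with $g$ an independent centered Gaussian of variance $1/2$, then
\[
\partial_\tau\E\,\varphi(X)=\frac1{2(1-\tau)}\E\big[\tfrac12\varphi''(X)-X\varphi'(X)\big].
\]
Thus, for $n\ge1$, $\partial_\tau^n\int\varphi\,d\nu_\tau$ is a finite sum of expectations of polynomials times derivatives of $\varphi$ of order at most $2n$. This functional vanishes on cubic polynomials. We may therefore replace $\varphi$ by its Taylor remainder $\frac{x^4}6\int_0^1(1-\vartheta)^3\varphi^{(4)}(\vartheta x)\,d\vartheta$. The result is a bounded combination of terms
\[
\E\big[P(X)\,\varphi^{(l)}(\vartheta X)\big],\qquad4\le l\le2n+4,\quad0\le\vartheta\le1,
\]
where $P$ is a polynomial and $X$ has bounded moments. For a diagonal variable the first two moments are constant, and the same holds with $3\le l\le2n+3$.

Now differentiate $\wh\mu_{N,\tau}(\xi)=\E F(H_\tau)$ $k$ times in $\tau$, using the product rule for the laws of the variables. There are $O(N^{2n_1+n_2})$ terms that involve $n_1$ distinct off-diagonal and $n_2$ distinct diagonal variables. Each of them contains derivatives of $F$ of order between $4n_1+3n_2$ and $6k$. Lemma \ref{lm:der} with $\omega=2N^{\delta/12}$ gives
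\[
|\partial_\tau^k\wh\mu_{N,\tau}(\xi)|\le CN^{1/2}\omega^{6k+1}\le CN^{1+\delta k/2}.
\]
The $k$-th finite difference with step $t=N^{-\delta}$ is therefore $O(N^{1-\delta k/2})$. This is the claim. \qed

\section{Proof of Proposition \ref{prop:C}}

We show that $\wh\mu_N$ is negligible above frequency $L$. For moderate frequencies we use the diagonal entries, and for high frequencies we use a few rows. Relabeling the indices only replaces some entries by their conjugates, which affects none of the estimates below. We therefore always single out the first rows.

\medskip\noindent\emph{Step 1: $\wh\mu_N(\xi)=O(N^{-D})$ for $L\le|\xi|\le N^{1.47}$.} Put $\omega=|\xi|/N\ge N^\eps$ and $\vartheta=\omega/\sqrt N\le N^{-\eps}$. Let $\partial_j=\partial/\partial x_{jj}$ and $X=\tr H$. For a multi-index $\alpha$ in these derivatives, put $T=X^l\partial^\alpha F$. We prove by induction on $m$ that, for all fixed $l$ and $|\alpha|$,
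\begin{equation}\label{eq:ind}
|\E T|\le CN^{1-m\eps}\,\omega\,\vartheta^{|\alpha|}.
\end{equation}
The case $m=0$ follows from Lemma \ref{lm:der} and $X\prec1$.

Shifting all diagonal entries by the same amount multiplies $F$ by a phase. Hence
\[
N^{-1/2}\sum_j\partial_jT=i(\xi/N)T+lX^{l-1}\partial^\alpha F.
\]
The cumulant expansion of $\E XT=N^{-1/2}\sum_j\E\,x_{jj}T$ now gives
\[
\omega|\E T|\le|\E XT|+l\,|\E X^{l-1}\partial^\alpha F|+CN^{1/2}\max_j\sum_{n=2}^{n_0}|\E\,\partial_j^nT|+O(N\omega\vartheta^{|\alpha|+n_0+1}).
\]
We have $\partial_jX=N^{-1/2}\le\vartheta$. By induction, $|\E\,\partial_j^nT|$ is therefore at most $C\vartheta^n$ times the right side of \eqref{eq:ind}. For large $n_0$ we gain a factor $\omega^{-1}(1+N^{1/2}\vartheta^2)=\omega^{-1}+\vartheta\le2N^{-\eps}$. This proves \eqref{eq:ind}, and the case $T=F$ is the claim.

\medskip\noindent\emph{Step 2: high frequencies.} Let $H^\sigma=H+\sigma\operatorname{diag}(g_1,\dots,g_N)$, with independent standard Gaussians $g_j$. Let $\mu^\sigma$ be its averaged spectral measure. The mean of the $g_j$ is independent of their differences. Hence $\mu^\sigma$ has a smooth density $\rho^\sigma$, and
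\begin{equation}\label{eq:gauss}
|\wh{\mu^\sigma}(\xi)|\le e^{-\sigma^2\xi^2/2N}.
\end{equation}
Let $\sigma=N^{-q}$, with $q\ge5$ fixed. We claim that, for every fixed $k$,
\begin{equation}\label{eq:smooth}
|\partial_E^k\rho^\sigma(E)|\le CN^{1.45k+1}\qquad\text{for }|E|\le2+N^{-0.6}.
\end{equation}

On the resolvent, $\partial_z$ acts as $-\sum_j\partial/\partial h_{jj}$. It thus suffices to bound the boundary value at $z=E$ of $\E\,\partial^\alpha(H^\sigma-z)^{-1}_{11}$ by $CN^{0.45(k+1)}$. Here $\partial^\alpha$ is a derivative of order $k$ in the first $r=k+1$ diagonal entries. Write
\[
H^\sigma=\begin{pmatrix}A&W^*\\W&B\end{pmatrix},\qquad Q(z)=A-z-W^*(B-z)^{-1}W,
\]
where $A$ is $r\times r$. For $\im z>0$, Schur's formula gives $(H^\sigma-z)^{-1}_{11}=i\int_0^\infty(e^{-iuQ(z)})_{11}\,du$.

Let $dv$ be the uniform probability measure on the unit sphere of $\bC^r$. For $p>0$, a Gaussian integral in polar coordinates gives
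\[
\frac1{\det(p+iQ)}=\int_0^\infty du\,e^{-pu}\frac{u^{r-1}}{(r-1)!}\int e^{-iuv^*Qv}\,dv.
\]
Multiply by the adjugate of $p+iQ$, which has degree $r-1$ in $p$, and invert the Laplace transform. This yields a formula familiar from the Weyl calculus \cite{An}:
\[
e^{-iuQ}=\operatorname{adj}(\partial_u+iQ)\,\frac{u^{r-1}}{(r-1)!}\int e^{-iuv^*Qv}\,dv.
\]
In particular, there is a polynomial $P$ such that
\begin{equation}\label{eq:weyl}
\partial^\alpha(e^{-iuQ})_{11}=\int P(u,v,\bar v,Q)\,e^{-iuv^*Qv}\,dv.
\end{equation}

Let $\E_g$ denote the average over $g_1,\dots,g_r$. Applied to \eqref{eq:weyl}, it produces a factor $e^{-\sigma^2u^2/2r}$, up to polynomials. Almost surely $E$ is not an eigenvalue of $B$. So, as $z\to E$, $\E_g\partial^\alpha(H^\sigma-z)^{-1}_{11}$ converges to
\[
S=i\int_0^\infty\E_g\,\partial^\alpha(e^{-iuQ})_{11}\,du,\qquad Q=Q(E).
\]
These averages are bounded by $C\sigma^{-k-1}$. To see this, move the derivatives onto the Gaussian densities and write $(H^\sigma-z)^{-1}_{11}=(\sigma g_1+\zeta)^{-1}$, with $\zeta$ independent of $g_1$. By dominated convergence, it remains to estimate $\E S$.

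Choose $b=q(k+2)+1$. By Wegner's bound, the event $\|(B-E)^{-1}\|>N^b$ contributes $O(1)$. On its complement we split the $u$-integral into three ranges.
\begin{itemize}
\item For $u\le N^{0.45}$, Duhamel's formula gives $\|\partial^\alpha e^{-iuQ}\|\le u^k$. This range contributes at most $N^{0.45(k+1)}$.
\item For $u\ge N/\sigma$, the Gaussian factor makes the contribution negligible.
\item For the remaining $u$, fix $v$ in \eqref{eq:weyl} and choose $l$ with $|v_l|^2\ge1/r$. Let $X/\sqrt N$ be the $l$-th column of $W$. Expand $P$ into at most $N^C$ monomials in $X$ and $\bar X$. Their coefficients are independent of $X$ and have $L^2$ norm at most $N^C$. As a function of $X$, the phase is $u|v_l|^2X^*(B-E)^{-1}X/N$ plus an affine function. By Lemma \ref{lm:row}(a) below, the expectation is $O(N^{-D})$ for every $D$.
\end{itemize}
This proves \eqref{eq:smooth}.

Now multiply $\rho^\sigma$ by a cutoff that falls from $1$ to $0$ between $|E|=2+N^{-0.6}/2$ and $|E|=2+N^{-0.6}$. This removes mass $O(N^{-D})$. Integrating by parts $k$ times, we obtain $\wh{\mu^\sigma}(\xi)=O(N^{-D})$ for all $|\xi|\ge N^{1.47}$ and every $D$. For smaller $|\xi|$ we use Step 1 and $|\wh{\mu^\sigma}-\wh\mu_N|\le CN\sigma|\xi|$. Together with \eqref{eq:gauss}, Fourier inversion gives
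\begin{equation}\label{eq:close}
\|\rho^\sigma-\wt\rho\|_\infty\le CN^{4-q}\qquad\text{for }\sigma=N^{-q}.
\end{equation}

If $\max_j|g_j|\le N$, the eigenvalues of $H$ and $H^\sigma$ differ by at most $N\sigma$. Since $\|\wt\rho\|_\infty\le CL$, we get $|\mu_N(I)-\mu^\sigma(I)|\le CN^{3-q}$. Taking $q$ large proves the proposition in case (i).

\medskip\noindent\emph{Step 3: smaller $\sigma$.} In case (ii), let $\sigma_*\le\sigma\le N^{-5}$, with $\sigma_*=e^{-N^c/10}$ as in Lemma \ref{lm:row}(b). In case (iii), let $0<\sigma\le N^{-5}$. We now remove a single row $\mathbf a^*$. Write $B^\sigma$ for the corresponding minor of $H^\sigma$, and put
\[
G^\sigma=(B^\sigma-E)^{-1},\qquad Q^\sigma=h_{11}-E-\mathbf a^*G^\sigma\mathbf a.
\]
Let $\gamma_\sigma$ be the centered Gaussian density of variance $\sigma^2$. Averaging Schur's formula over $g_1$ shows that $\rho^\sigma(E)$ is the mean, over the choice of the row, of $\E\,\gamma_\sigma(Q^\sigma)$.

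Let $|E|\le4$, and let $\cF$ be an event determined by $B^0$ and $g_2,\dots,g_N$. Define
\[
T_\sigma(\cF,U)=\frac1{2\pi}\int_{-U}^Ue^{-\sigma^2u^2/2}\,\E\big[\one_\cF\,e^{iuQ^\sigma}\big]du.
\]
In case (ii), we apply Lemma \ref{lm:row}(b) for $N^2\le|u|\le\sigma_*^{-2}$, and use $\gamma_\sigma\le1/\sigma_*$ on its exceptional event. Larger $|u|$ are negligible because of the Gaussian factor. This gives
\begin{equation}\label{eq:trunc}
\E\big[\one_\cF\gamma_\sigma(Q^\sigma)\big]=T_\sigma(\cF,N^2)+O(\sigma_*^{1/2}).
\end{equation}
In case (iii), Lemma \ref{lm:dens}(a) shows that, given $B^\sigma$, the density of $Q^\sigma$ is at most $CN^{5/2}\|B^\sigma-E\|$. In both cases, therefore,
\begin{equation}\label{eq:weg}
\E\big[\one_\cF\gamma_\sigma(Q^\sigma)\big]\le CN^3\,\P(\cF)^{1/2}+O(N^{-D}).
\end{equation}
In particular $\rho^\sigma\le CN^3$ on $[-4,4]$. The same holds for minors with a bounded number of rows removed. Let $|E|\le3$ from now on, and let $b\ge5$ be large. Using the last bound with $\sigma=N^{-b}$, we find $\P(\|G^0\|>N^b)\le CN^{5-b}$.

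Let $\cG$ be the event that $\|G^0\|\le N^b$ and $\max_{j\ge2}|g_j|\le N$. In case (iii) we also require $|\det G^0_{J_1J_2}|\ge N^{-6b-4}$, where $J_1=\{2,3\}$ and $J_2=\{4,5\}$. We claim that $\P(\cG^c)\le CN^{5-b}$.

Only the determinant needs an argument. The restriction of $G^0$ to $J_1\cup J_2$ is the inverse of a $4\times4$ Schur complement $\wt Q$. Jacobi's identity gives $|\det G^0_{J_1J_2}|=|\det\wt Q_{J_1J_2}|/|\det\wt Q|$. By the resolvent bound for the smaller minor, $\|\wt Q\|\le N^{b+1}$ outside an event of probability $CN^{5-b}$. Given all other entries, the four entries of $\wt Q_{J_1J_2}$ are independent, with densities at most $CN$ on $\bC$. Applying this to the two pivots in Gaussian elimination gives $\P(|\det\wt Q_{J_1J_2}|\le N^{-2b})\le CN^{1-2b}$. The claim follows.

Given $D$, fix $b$ so large that $\cG^c$ contributes $O(N^{-D})$ in \eqref{eq:weg}. Let $\sigma\le\sigma_0=N^{-q}$, with $q$ large in terms of $b$ and $D$. On $\cG$ we have $\|G^\sigma-G^0\|\le2N^{2b+1}\sigma$. By \eqref{eq:trunc} in case (ii), and by Lemma \ref{lm:dens}(b) in case (iii),
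\[
\E\,\gamma_\sigma(Q^\sigma)=T_\sigma(\cG,U)+O(N^{-D}),
\]
with $U=N^2$ and $U=N^{6b+6+D}$, respectively. Moreover $|T_\sigma(\cG,U)-T_0(\cG,U)|\le CU^3N^{2b+1}\sigma$. Hence $\rho^\sigma=\rho^{\sigma_0}+O(N^{-D})$ on $[-3,3]$. By \eqref{eq:close}, $\rho^\sigma=\wt\rho+O(N^{-D})$ there, uniformly in $\sigma$.

In case (ii) we take $\sigma=\sigma_*$ and use $|\mu_N(I)-\mu^\sigma(I)|\le CN^4\sigma+\P(\max_j|g_j|>N)$. In case (iii) we let $\sigma\to0$. The measures $\mu^\sigma$ converge weakly to $\mu_N$ and have uniformly bounded densities on $[-4,4]$, so $\mu^\sigma(I)\to\mu_N(I)$. This completes the proof. \qed

\section{Expectations over a row}

In this section $B$ is obtained from $H^\sigma$, $0<\sigma\le N^{-5}$, by removing a bounded number of rows and the corresponding columns. Its size is $n$. We let $|E|\le4$ and $G=(B-E)^{-1}$. The vector $X\in\bC^n$ is independent of $B$, and its coordinates are independent copies of $x_{12}\pm iy_{12}$. For a monomial $P$ of bounded degree in $X$ and $\bar X$, put
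\[
\chi(\tau)=\sup_{\mathbf l\in\bC^n}\Big|\E_X\,P(X)\exp\big(i\tau X^*GX/N+i\re\mathbf l^*X\big)\Big|.
\]

\begin{lemma}\label{lm:row}
\begin{itemize}
\item[(a)] Let $|E|\le2+N^{-0.6}$, and fix $b$ and $D$. Then $\E\,\one(\|G\|\le N^b)\,\chi(\tau)^2=O(N^{-D})$, uniformly for $N^{0.44}\le|\tau|\le N^b$.
\item[(b)] In case (ii) there is $c>0$ such that the following holds with $\sigma_*=e^{-N^c/10}$, $\sigma\ge\sigma_*$ and $P=1$. Outside an event determined by $B$, of probability at most $CN\sigma_*^3$, we have $\chi(\tau)\le CN\sigma_*^3$ for all $N^2\le|\tau|\le\sigma_*^{-2}$.
\end{itemize}
\end{lemma}

We prove this by decoupling and by excluding arithmetic structure. The method is Vershynin's \cite{V}, which builds on \cite{RV}. Fourier estimates in one row are also the basis of \cite{CJMS,SSS}.

Let $\wh\nu(\zeta)=\E\,e^{i\re\bar\zeta(x_{12}+iy_{12})}$. Its modulus is unchanged when $\zeta$, or the entry, is conjugated. For a complex vector $x$, put
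\[
[x]^2=\sum_j\big(1-|\wh\nu(x_j)|^2\big),\qquad\text{so that}\quad\prod_j|\wh\nu(x_j)|\le e^{-[x]^2/2}.
\]
If $Z$ is the difference of two independent copies of $x_{12}+iy_{12}$, then $1-|\wh\nu(\zeta)|^2=2\E\sin^2(\re\bar\zeta Z/2)$. Hence $[x+x']\le[x]+[x']$ and $[x]\le\|x\|$. Also $[x]\ge c\|x\|$ whenever $\|x\|_\infty\le c$, for a constant $c>0$. Put $\ell=N^{0.01}$.

\begin{lemma}\label{lm:struct}
For every $C_*$ there is $c\in(0,10^{-3}]$ with the following property. Let $J$ be a set of at most $N^{1-c}$ indices, and let $I$ be its complement. With probability at least $1-Ce^{-cN}$, either $\|B-E\|>C_*$, or
\[
((B-E)x)_I=0\ \text{ and }\ N^{0.08}\le\|x\|\le e^{N^c}\qquad\text{imply}\qquad[x_I]>\ell.
\]
\end{lemma}

\begin{proof}
We work on the event $\|B-E\|\le C_*$. Call a unit vector $e$ \emph{null} if $((B-E)e)_I=0$. We use the following observation twice. For fixed $e$ and an index set $K$, condition on all entries outside the block $(I\setminus K)\times K$ and its transpose. Then the variables $Z_j=\sqrt N((B-E)e)_j$, $j\in I\setminus K$, are independent. Each is a constant plus $\sum_{k\in K}\sqrt NB_{jk}e_k$.

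\emph{Null vectors are spread.} For fixed $e$, let $K$ be a half of the indices with $\|e_K\|^2\ge1/2$. By the Paley--Zygmund inequality, each $|Z_j|$ exceeds a positive constant with probability bounded below. Thus $\P(\|((B-E)e)_I\|\le c_1)\le e^{-c_1N}$ for some $c_1>0$.

For small $c_2$, the unit vectors within distance $c_2$ of a $c_2N$-sparse vector have a $c_1/C_*$-net of size $e^{c_1N/2}$. Outside probability $e^{-c_1N/2}$, none of them is null. Then, by \cite[Lemma 3.4]{RV}, every null vector has at least $c_0N$ coordinates in $I$ with
\begin{equation}\label{eq:spread}
c_0\le\sqrt N|e_k|\le1/c_0.
\end{equation}
Here $c_0>0$ depends only on $C_*$ and the law of the entries.

Choose $c\le\min(c_0/10,c_1/2,10^{-3})$. Put $\lambda=N^{-c}$, $m=\lfloor\lambda N\rfloor$ and $M=\lfloor c_0/\lambda\rfloor$, so that $Mm\ge c_0N/2$. We select $M$ disjoint blocks $K\subset I$ of size $m$ on which \eqref{eq:spread} holds. For a small constant $c_3$, each block satisfies
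\begin{equation}\label{eq:lin}
[\zeta e_K]\ge c_3\sqrt\lambda\,|\zeta|\qquad\text{for }\zeta\in\bC,\ |\zeta|\le c_3\sqrt N.
\end{equation}

\emph{Classes of counterexamples.} Define
\[
\Lambda_K=\inf\{|\zeta|:\ |\zeta|\ge c_3\sqrt N,\ [\zeta e_K]\le\ell\}.
\]
Suppose that $x=\|x\|e$ violates the conclusion. By \eqref{eq:lin}, $\|x\|\ge c_3\sqrt N$, and so $\Lambda_K\le e^{N^c}$ for every block. Let $K_*$ be a block with the largest $\Lambda_K$. Choose $\Lambda=2^jc_3\sqrt N$ with $\Lambda\le\Lambda_{K_*}\le2\Lambda$.

We sort the unit vectors with these properties into classes, according to the blocks, $K_*$ and $\Lambda$. There are at most $(C/\lambda)^N$ classes. Fix one of them, and put $\varrho=\ell/\Lambda\le1$ and $\varrho_1=\sqrt M\varrho$.

\emph{The probability for one vector.} Let $e$ belong to the class, and use the observation above with $K=K_*$. For $|\zeta|<\Lambda$, either \eqref{eq:lin} applies or $[\zeta e_{K_*}]>\ell$. The conditional expectation therefore satisfies
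\[
\E\,e^{-|Z_j|^2/\varrho_1^2}\le\frac{\varrho_1^2}{4\pi}\int_\bC e^{-\varrho_1^2|\zeta|^2/4-[\zeta e_{K_*}]^2/2}\,d^2\zeta\le C\varrho_1^2\big(\lambda^{-1}+\Lambda^2e^{-\ell^2/2}\big)+e^{-\ell^2/4}\le\frac{C\varrho^2}{\lambda^2}.
\]
There are at least $n-2\lambda N$ such $j$. By Markov's inequality,
\begin{equation}\label{eq:sb}
\P\big(\|((B-E)e)_I\|\le4C_*\varrho_1\big)\le(C/\lambda^2)^N\varrho^{2n-4\lambda N}.
\end{equation}

\emph{A net for the class.} For each block $K$ there is a Gaussian integer $\zeta$ with $c_3\sqrt N/2\le|\zeta|\le3\Lambda$ and $[\zeta e_K]\le2\ell$. There are at most $C\Lambda^2$ choices of $\zeta$.

Divide $\bC$ into squares of small constant side. By \eqref{eq:spread}, $\zeta e_K$ lies in one of $(C|\zeta|/\sqrt N)^{2m}$ products of such squares. Two vectors $w,w'$ in the same product with $[w],[w']\le2\ell$ satisfy $\|w-w'\|\le C[w-w']\le C\ell$. So $e_K$ lies in one of $(C|\zeta|/\sqrt N)^{2m}$ balls of radius $C\ell/|\zeta|$. Each of these is covered by $(C\Lambda/|\zeta|)^{2m}$ balls of radius $\varrho$. For each block we thus need at most $C\Lambda^2(C\ell/(\varrho\sqrt N))^{2m}$ balls of radius $\varrho$.

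The remaining coordinates require $(C/\varrho)^{2(n-Mm)}$ balls. Hence the class contains a $4\varrho_1$-net of size at most
\[
C^N\Lambda^{2M}\varrho^{-2n}(\ell/\sqrt N)^{2Mm}.
\]

If the class contains a null vector, the event in \eqref{eq:sb} occurs for some point of the net. Since $1/\varrho\le\Lambda\le e^{1/\lambda}$, the union bound over all nets and classes gives at most
\[
(C/\lambda^3)^N\Lambda^{2M+4\lambda N}(\ell/\sqrt N)^{2Mm}\le C^NN^{3cN}N^{-0.49c_0N}\le e^{-N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:row}]
Choose a set $J$ of $\lfloor N^{1-c}\rfloor$ indices that do not occur in $P$, and let $I$ be its complement. Condition on the coordinates that occur in $P$. Apply the Cauchy--Schwarz inequality in the other coordinates of $X_I$, duplicating $X_J$. This gives
\begin{equation}\label{eq:dec}
\chi(\tau)^2\le C\,\E_y\,e^{-[x_I]^2/2},\qquad x=\frac{2\tau}NGy,
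\end{equation}
where $y$ is supported on $J$ and is the difference of two independent copies of $X_J$. In particular $((B-E)x)_I=0$. Outside probability $e^{-c'|J|}$ we have $\|y\|^2\ge|J|$. By Lemma \ref{lm:struct}, it remains to control $\|x\|$.

(a) With overwhelming probability $\|B-E\|\le7$, and $\|x\|\le N^C$ on the event $\|G\|\le N^b$. For the lower bound let $\eta=N^{-0.6}$. Then $\im m_{sc}(E+i\eta)\ge c'N^{-0.3}$, and the error in \eqref{eq:lsc} is smaller than this by a power of $N$. The law \eqref{eq:lsc} applies to $B$, since $B$ is a Wigner matrix up to a factor $1+O(1/N)$ and a perturbation $O_\prec(N^{-5})$. As $y$ is independent of $B$, with overwhelming probability
\[
\|Gy\|^2\ge\|(B-E-i\eta)^{-1}y\|^2=\eta^{-1}\im y^*(B-E-i\eta)^{-1}y\ge c'N^{0.3}\|y\|^2.
\]
Thus $\|x\|\ge c'N^{0.09-c/2}\ge N^{0.08}$. So $[x_I]>\ell$ with overwhelming probability, and \eqref{eq:dec} proves (a).

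(b) For sub-Gaussian entries there is $C_*$ with $\P(\|B-E\|>C_*)\le e^{-N}$. By Wegner's bound, $\P(\|G\|>\sigma_*^{-4})\le2N\sigma_*^3$. Exclude these two events and the exceptional event of Lemma \ref{lm:struct}. By Chebyshev's inequality, $1\le\|y\|\le\sigma_*^{-3}$ outside probability $CN\sigma_*^6$. For such $y$ we have $N/C_*\le\|x\|\le\sigma_*^{-10}=e^{N^c}$, and hence $[x_I]>\ell$. Now \eqref{eq:dec} gives $\chi(\tau)^2\le CN\sigma_*^6$.
\end{proof}

The last lemma was used in case (iii).

\begin{lemma}\label{lm:dens}
Assume that $x_{12}$ has a bounded density, and let $M$ be a deterministic Hermitian $n\times n$ matrix.
\begin{itemize}
\item[(a)] If $M$ is invertible, then $X^*M^{-1}X$ has a density bounded by $CN^{3/2}\|M\|$.
\item[(b)] If $J_1,J_2$ are disjoint sets of two indices, then $|\E\,e^{i\tau X^*MX}|\le C\tau^{-2}|\det M_{J_1J_2}|^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
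(a) Regard $\varphi(X)=X^*M^{-1}X$ as a function of $2n$ real variables. Then $|\nabla\varphi|\ge2\|X\|/\|M\|$. So for some real coordinate $l$,
\[
|\partial_l\varphi|\ge\beta_l:=\frac{\|X^{(l)}\|}{\sqrt n\,\|M\|},
\]
where $X^{(l)}$ is $X$ with this coordinate omitted. As a function of the $l$-th coordinate, $\varphi$ has degree at most two. For an interval $U$, the set where $\varphi\in U$ and $|\partial_l\varphi|\ge\beta_l$ therefore has length at most $2|U|/\beta_l$. The coordinates have bounded densities, so $\E\|X^{(l)}\|^{-1}\le C$. Summing over $l$ proves (a).

(b) Condition on the coordinates outside $J_1\cup J_2$. The expectation takes the form
\[
\iint f_1(x)f_2(x')\,e^{2i\tau\re x^*M_{J_1J_2}x'}\,dx\,dx',
\]
where $f_1,f_2$ are bounded in $L^2(\bC^2)$. By Plancherel's theorem and the Cauchy--Schwarz inequality, it is at most $C|\det(2\tau M_{J_1J_2})|^{-1}$.
\end{proof}

\end{document}
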